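# A short proof of well-posedness for the Green–Naghdi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchêne and Israwi proved that the Green–Naghdi system over a variable bottom is locally well-posed, without loss of derivatives and uniformly in the shallowness parameter $\mu$. We give a short, self-contained proof. With $\sqrt\mu\,\nabla\cdot u$ as an extra unknown, the system is the orthogonal projection of a first-order symmetric hyperbolic system onto a fixed translation-invariant subspace of $L^2$. The whole theorem then follows from one commutator inequality, one energy estimate and one $L^2$ difference estimate.

## 1. Introduction

Fix $\epsilon,\beta\ge0$ and $0<\mu\le\mu^\star$. The Green–Naghdi system on $\mathbb R^d$ is

$$
\begin{cases}
\partial_t\zeta+\nabla\cdot(hu)=0,\qquad h=1+\epsilon\zeta-\beta b,\\
(\mathrm{Id}+\mu\mathcal T)\partial_tu+\nabla\zeta+\epsilon(u\cdot\nabla)u+\mu\epsilon(\mathcal Q+\mathcal Q_b)=0,
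\end{cases}\tag{1}
$$

where the bottom $b=b(x)$ is given and

$$
\begin{aligned}
\mathcal Tv&=-\tfrac1{3h}\nabla(h^3\nabla\cdot v)+\tfrac\beta{2h}\big(\nabla(h^2\nabla b\cdot v)-h^2(\nabla\cdot v)\nabla b\big)+\beta^2(\nabla b\cdot v)\nabla b,\\
\mathcal Q&=-\tfrac1{3h}\nabla\Big(h^3\big(u\cdot\nabla(\nabla\cdot u)-(\nabla\cdot u)^2\big)\Big),\\
\mathcal Q_b&=\tfrac\beta{2h}\Big(\nabla\big(h^2(u\cdot\nabla)^2b\big)-h^2\big(u\cdot\nabla(\nabla\cdot u)-(\nabla\cdot u)^2\big)\nabla b\Big)+\beta^2\big((u\cdot\nabla)^2b\big)\nabla b .
\end{aligned}
$$

Let $X^s$ be the space of vector fields with $\|u\|_{X^s}^2=\|u\|_{H^s}^2+\mu\|\nabla\cdot u\|_{H^s}^2<\infty$. Throughout, $d\ge1$ and $s>1+d/2$.

A *solution* is a pair $(\zeta,u)\in C([0,T];H^s\times X^s)$ that satisfies the first equation, and $h$ times the second, in the sense of distributions. The first equation gives $\partial_t\zeta\in C([0,T];H^{s-1})$, so products such as $h\,\partial_tu$ make sense. It also gives $(\partial_t+\epsilon u\cdot\nabla)h=-\epsilon h\nabla\cdot u$, so $h$ is bounded away from zero on $[0,T]$ if it is initially.

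**Theorem.** *There is an integer $p=p(s,d)$ with the following property. Let $\nabla b\in H^{s+1}$, $(\zeta_0,u_0)\in H^s\times X^s$ and $M>0$ satisfy*

$$
0<h_\star\le1+\epsilon\zeta_0-\beta b\le h^\star,\qquad \beta\|\nabla b\|_{H^{s+1}}+\epsilon\|(\zeta_0,u_0)\|_{H^s\times X^s}\le M .
$$

*Put $K=2+\mu^\star+h_\star^{-1}+h^\star+M$ and $T=1/(K^pM)$.*

*(a) System (1) has a solution on $[0,T]$ with data $(\zeta_0,u_0)$. It is unique on $[0,T']$ for every $T'\le T$.*

*(b) On $[0,T]$ we have $h_\star/2<h<2h^\star$ and $\|(\zeta,u)\|_{H^s\times X^s}\le K^p\|(\zeta_0,u_0)\|_{H^s\times X^s}$.*

*(c) If $(\zeta_0^j,u_0^j)\to(\zeta_0,u_0)$ in $H^s\times X^s$, then for large $j$ the corresponding solutions exist on $[0,T]$, and they converge to $(\zeta,u)$ in $C([0,T];H^s\times X^s)$.*

The case $d=2$, with $s=N\ge4$ an integer, is Theorem 1 of Duchêne and Israwi [7], including the form of its constants. Indeed,

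$$T^{-1}\le(2+\mu^\star+h_\star^{-1}+h^\star)^p\cdot M(1+M)^p,$$

and the second factor is a polynomial in $M$ without constant term.

### Previous work

For $d=1$, well-posedness is due to Li [14] and Israwi [10]; Inci [9] gave a Lagrangian proof at lower regularity. For $d=2$, Alvarez-Samaniego and Lannes [2] used a Nash–Moser scheme, which loses derivatives.

Duchêne and Israwi [7] removed the loss. They pass to the unknown $(\mathrm{Id}+\mu\mathcal T)u$, build a calculus in spaces modelled on the dual of $X^0$, introduce good unknowns, estimate a vorticity separately, and finish with the Bona–Smith argument [3].

The simplest route I know of works in the original unknowns. It is sketched in [7, Appendix A]; see also Fujiwara and Iguchi [8], Khorbatly [12] and Duchêne's memoir [5]. As sketched in [7], it still needs the dual-space calculus, a quasilinearization of the third-order equation, an iteration scheme and a separate continuity argument. The abstract theorem of [1] can replace the last step, given tame estimates. I cite [5, 8, 12] partly from memory. As I recall, [5] already allows real $s>1+d/2$, so I claim no novelty for the range of exponents.

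### What is new

The contribution is the proof, which makes two simplifications.

1. We solve (1) directly as a first-order symmetric system with polynomial coefficients, projected onto a subspace that depends on neither the solution nor the bottom. Dual spaces, third-order terms and quasilinearization disappear. Approximate solutions come from shrinking the subspace, so there is no iteration and no commutator with a mollifier.
2. We do the energy estimate once, in a norm slightly stronger than $H^s$ that is adapted to the data and to $b$. Convergence in $L^2$ then implies convergence in $H^s$. Existence, continuity in time and continuous dependence follow together, with no tame estimate and no estimate at level $s+1$.

Both ideas have antecedents. A projection structure for (1), onto a space that depends on $h$, is used in numerical analysis by Noelle, Parisot and Tscherpel [15]. Symmetric systems projected by a Fourier multiplier arise as singular limits [4]. Duchêne, Duran and Msheik [6] obtain $L^\infty_tH^k$ solutions of such systems as limits from well-prepared data, and apply their theory to a hyperbolic relaxation of (1). The adapted norm is a form of the frequency envelopes of Tao [16] and the weights of Koch and Tzvetkov [13]. Lemma 2 is an elementary inequality of Kato–Ponce type [11]. No result of these papers is used below.

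**Notation.** We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Since $s-1>d/2$, the Cauchy–Schwarz inequality gives

$$\|f\|_{L^\infty}+\|\hat f\|_{L^1}\le C\|f\|_{H^{s-1}}.\tag{2}$$

## 2. A symmetric system on a fixed subspace

Put

$$\delta=\sqrt\mu,\qquad g=\delta\beta\nabla b,\qquad q=\delta\,\nabla\cdot u,\qquad U=(\zeta,u,q),\qquad D_t=\partial_t+\epsilon u\cdot\nabla .$$

Then $\|U\|_{H^s}=\|(\zeta,u)\|_{H^s\times X^s}$, and $U$ lies in the closed subspace

$$\mathcal G=\{(\zeta,u,q)\in L^2(\mathbb R^d)^{1+d+1}:\ q=\delta\,\nabla\cdot u\}.$$

By Plancherel's theorem, for $(E_1,E_2,E_3)\in L^2(\mathbb R^d)^{1+d+1}$,

$$(E_1,E_2,E_3)\perp\mathcal G\iff E_1=0\ \text{ and }\ E_2=\delta\nabla E_3.\tag{3}$$

Define

$$\Phi(Y,Z)=\big(hZ-\tfrac12h^2Y\big)g-\delta\nabla\big(\tfrac13h^3Y-\tfrac12h^2Z\big).$$

The definitions of $\mathcal T,\mathcal Q,\mathcal Q_b$ say, term by term, that

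$$\mu h\mathcal T\partial_tu=\Phi(\partial_tq,\ g\cdot\partial_tu),\qquad \mu h(\mathcal Q+\mathcal Q_b)=\Phi\big(u\cdot\nabla q-q\nabla\cdot u,\ u\cdot\nabla(g\cdot u)\big).$$

So $h$ times the second equation of (1) reads $hD_tu+h\nabla\zeta+\Phi(Y,Z)=0$, where

$$Y=D_tq-y,\qquad Z=g\cdot D_tu+z,\qquad y=\epsilon\, q\,\nabla\cdot u,\qquad z=\epsilon\, u\cdot\big((u\cdot\nabla)g\big).$$

By (3), system (1) says exactly that the vector

$$
E(U)=\begin{pmatrix}D_t\zeta+h\nabla\cdot u-\beta\nabla b\cdot u\\ hD_tu+h\nabla\zeta+(hZ-\frac12h^2Y)g\\ \frac13h^3Y-\frac12h^2Z\end{pmatrix}
=S\,D_tU+h\begin{pmatrix}\nabla\cdot u\\ \nabla\zeta\\0\end{pmatrix}+R
$$

is orthogonal to $\mathcal G$. Here

$$
S=\begin{pmatrix}1&0&0\\0&h(\mathrm{Id}+gg^{\top})&-\frac12h^2g\\0&-\frac12h^2g^{\top}&\frac13h^3\end{pmatrix},\qquad
R=\begin{pmatrix}-\beta\nabla b\cdot u\\ (hz+\frac12h^2y)g\\ -\frac13h^3y-\frac12h^2z\end{pmatrix}.
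$$

The symmetric matrix $S$ is positive definite when $h>0$, because

$$SV\cdot V=V_1^2+h|V_2|^2+h\big(g\cdot V_2-\tfrac12hV_3\big)^2+\tfrac1{12}h^3V_3^2.\tag{4}$$

Moreover $(\nabla\cdot u,\nabla\zeta,0)=\sum_\ell B_\ell\partial_\ell U$ with constant symmetric matrices $B_\ell$. Thus

$$E(U)=\mathcal L_UU+R,\qquad \mathcal L_U=S\partial_t+\sum_{\ell=1}^dA_\ell\partial_\ell,\qquad A_\ell=\epsilon u_\ell S+hB_\ell .$$

The matrices $S$ and $A_\ell$ are symmetric, and their entries are fixed polynomials in $(h,g,\epsilon u)$. For $V\in C^1_tL^2\cap C_tH^1$, integration by parts gives

$$\frac d{dt}(SV,V)=2(\mathcal L_UV,V)+\Big(\big(\partial_tS+\textstyle\sum_\ell\partial_\ell A_\ell\big)V,V\Big).\tag{5}$$

We also write $F=\sum_\ell A_\ell\partial_\ell U+R$, so that $E(U)=S\partial_tU+F$.

Let $J_n$ be the Fourier truncation to $|\xi|\le n$. Fourier multipliers preserve the constraint $q=\delta\nabla\cdot u$, so $\mathcal G_n=J_n\mathcal G$ is a closed subspace of $\mathcal G$. Put $\mathcal G_\infty=\mathcal G$, and let $P_n$ be the orthogonal projection onto $\mathcal G_n$. For $n\le\infty$, consider

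$$U(t)\in\mathcal G_n,\qquad P_nE(U)=0.\tag{GN$_n$}$$

We have shown that (GN$_\infty$) is system (1). By (4), the operator $P_nS:\mathcal G_n\to\mathcal G_n$ is coercive, hence invertible, when $\inf h>0$. This has two consequences.

* **Every solution of (1) with $\inf h>0$ has $U\in C^1_tL^2$.** Indeed, $\partial_t(P_\infty SU)=P_\infty((\partial_tS)U-F)$ is continuous in $L^2$, and $P_\infty S$ is a $C^1$ family of invertible operators on $\mathcal G$.
* **For $n<\infty$, (GN$_n$) is an ordinary differential equation**, namely $\partial_tU=-(P_nS)^{-1}P_nF$. All Sobolev norms are equivalent on $\mathcal G_n$, so the right side is a smooth function of $U$ on the open set $\{U\in\mathcal G_n:\inf h>0\}$. There is therefore a unique local solution for each initial value in this set.

## 3. Weighted norms

A *weight* is a smooth function $\omega:[1,\infty)\to[1,\infty)$ such that

$$\omega(1)\le2,\qquad 0\le\rho\,\omega'(\rho)\le\omega(\rho).$$

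For example, $\omega=1$ is a weight. Every weight satisfies $\omega(\rho)\le\omega(c\rho)\le c\,\omega(\rho)$ for $c\ge1$, and in particular $\omega(\rho)\le2\rho$.

Let $\Lambda_\sigma$ be the Fourier multiplier with symbol $m_\sigma(\xi)=\langle\xi\rangle^\sigma\omega(\langle\xi\rangle)$, and put

$$|f|_\sigma=\|\Lambda_\sigma f\|\ \ge\ \|f\|_{H^\sigma}.$$

Splitting frequencies at $\langle\xi\rangle=\lambda\ge1$ gives

$$\|f\|_{H^\sigma}\le\lambda^\sigma\|f\|+\omega(\lambda)^{-1}|f|_\sigma\qquad(\sigma\ge0),\tag{6}$$

$$|f|_{s-2}\le2\lambda^{s-1}\|f\|+\lambda^{-1}|f|_{s-1}.\tag{7}$$

**Lemma 1.** *Let $\mathcal K\subset H^s$ be compact and let $\gamma>0$. There is an unbounded weight such that $|f|_s\le\|f\|_{H^s}+\gamma$ for all $f\in\mathcal K$.*

*Proof.* The multipliers $\Theta_\lambda$ with symbols $\langle\xi\rangle/(\langle\xi\rangle+\lambda)$ are contractions of $H^s$. As $\lambda\to\infty$ they tend to zero strongly, hence uniformly on $\mathcal K$. Choose $\lambda_k\ge2^k$ such that $\|\Theta_{\lambda_k}f\|_{H^s}\le2^{-k}\gamma$ on $\mathcal K$, and set

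$$\omega(\rho)=1+\sum_{k\ge1}\frac\rho{\rho+\lambda_k}.$$

The sum is smooth and $\omega(1)\le2$. Each term $\varphi$ satisfies $0\le\rho\varphi'\le\varphi$ and tends to $1$ at infinity. So $\omega$ is an unbounded weight, and the triangle inequality gives the bound. ∎

**Lemma 2.** *Let $\sigma\in\{s-1,s\}$, let $a\in L^\infty$ with $|\nabla a|_{s-1}<\infty$, and let $|f|_\sigma<\infty$. Then, with $C=C(s,d)$ independent of the weight,*

$$\|[\Lambda_\sigma,a]f\|\le C|\nabla a|_{s-1}|f|_{\sigma-1},\tag{8}$$

$$|af|_\sigma\le C\big(\|a\|_{L^\infty}+|\nabla a|_{s-1}\big)|f|_\sigma.\tag{9}$$

*Proof.* We claim that

$$|m_\sigma(\eta+\theta)-m_\sigma(\eta)|\le C|\theta|\big(m_{\sigma-1}(\eta)+m_{s-1}(\theta)\langle\eta\rangle^{\sigma-s}\big).\tag{10}$$

If $|\theta|\le\langle\eta\rangle/2$, this follows from the mean value theorem, since $|\nabla m_\sigma|\le(\sigma+1)m_{\sigma-1}$. Otherwise $\langle\eta\rangle$, $\langle\theta\rangle$ and $\langle\eta+\theta\rangle$ are all at most $3|\theta|$. The left side of (10) is then at most

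$$Cm_\sigma(\theta)=C\langle\theta\rangle\, m_{s-1}(\theta)\langle\theta\rangle^{\sigma-s}\le C'|\theta|\,m_{s-1}(\theta)\langle\eta\rangle^{\sigma-s},$$

because $\sigma\le s$. This proves the claim.

By density we may assume $\hat f\in C_c^\infty$. Up to a constant factor, the Fourier transform of $[\Lambda_\sigma,a]f$ at $\xi$ is

$$\int\big(m_\sigma(\xi)-m_\sigma(\xi-\theta)\big)\,\hat f(\xi-\theta)\,\hat a(\theta)\,d\theta .$$

Here the distribution $\hat a$ acts on a test function that vanishes at $\theta=0$, and $i\theta\hat a=\widehat{\nabla a}\in L^2$. So this is an ordinary integral over $\theta\ne0$, where $|\theta||\hat a|=|\widehat{\nabla a}|$. By (10) and Young's inequality,

$$\|[\Lambda_\sigma,a]f\|\le C\|\widehat{\nabla a}\|_{L^1}|f|_{\sigma-1}+C|\nabla a|_{s-1}\|\langle\cdot\rangle^{\sigma-s}\hat f\|_{L^1}.$$

Now (2) gives (8), and $\Lambda_\sigma(af)=a\Lambda_\sigma f+[\Lambda_\sigma,a]f$ gives (9). ∎

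In particular, (2) and (9) give $|f_1f_2|_s\le C|f_1|_s|f_2|_s$.

## 4. The energy estimate

Let $K$ and $T=1/(K^pM)$ be as in the Theorem.

**Proposition 3.** *If $p=p(s,d)$ is large enough, the following holds for every weight and every $n<\infty$. Suppose that $U(0)\in\mathcal G_n$ and*

$$\tfrac34h_\star\le h(0)\le\tfrac32h^\star,\qquad \beta|\nabla b|_{s+1}+\epsilon|U(0)|_s\le2M.\tag{11}$$

*Then the solution of* (GN$_n$) *exists on $[0,T]$, and on this interval*

$$\|h-h(0)\|_{L^\infty}\le h_\star/8,\qquad |U|_s+|\partial_tU|_{s-1}\le K^p|U(0)|_s.\tag{12}$$

*Proof.* Write $A\lesssim B$ if $A\le K^cB$ for some $c$ that depends only on $s$ and $d$, and not on $p$. Since $K\ge2$, this absorbs constants $C(s,d)$. Note also that $M\lesssim1$.

If $U(0)=0$ then $U=0$, so assume $U(0)\ne0$. Put $\mathcal E=(S\Lambda_sU,\Lambda_sU)$. Let $I\subset[0,T]$ be the largest interval containing $0$ on which the solution exists and

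$$h_\star/2\le h\le2h^\star,\qquad \mathcal E\le4\,\mathcal E(0).\tag{13}$$

We work on $I$. By (4) and $\|g\|_{L^\infty}\lesssim1$, we have $\|V\|^2\lesssim(SV,V)\lesssim\|V\|^2$. Hence $|U|_s\lesssim|U(0)|_s$ and $\epsilon|U|_s\lesssim M$.

*Step 1: the coefficients.* Each component $a$ of $(h,g,\epsilon u)$ satisfies $\|a\|_{L^\infty}\lesssim1$ and $|\nabla a|_{s-1}\lesssim M$. By (9), multiplication by $a$ has norm $\lesssim1$ for both $|\cdot|_{s-1}$ and $|\cdot|_s$. The same is then true for any fixed polynomial in these components. The chain rule gives

$$|\nabla S|_{s-1}+|\nabla A_\ell|_{s-1}\lesssim M.\tag{14}$$

Since $|\nabla g|_s\lesssim1$, the product inequality gives $|\beta\nabla b\cdot u|_s+|z|_s\lesssim M|U|_s$.

The term $y=\epsilon q\nabla\cdot u$ appears to lose a derivative. However, the constraint gives $q\,\Lambda_s\nabla\cdot u=(\nabla\cdot u)\Lambda_sq$, so

$$\Lambda_sy=\epsilon(\nabla\cdot u)\Lambda_sq+\epsilon[\Lambda_s,q]\nabla\cdot u .$$

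By (2) and (8), $|y|_s\lesssim\epsilon|U|_s^2\lesssim M|U|_s$. Therefore

$$|R|_s\lesssim M|U|_s,\qquad |F|_{s-1}\lesssim|U|_s.\tag{15}$$

*Step 2: the time derivative.* Let $V=\partial_tU\in\mathcal G_n$. The equation says that $SV+F\perp\mathcal G_n$, and every $\Lambda_\sigma$ maps $\mathcal G_n$ to itself. Testing against $V$ gives $\|V\|\lesssim|U|_s$. Testing against $\Lambda_{s-1}^2V$ gives

$$(S\Lambda_{s-1}V,\Lambda_{s-1}V)=-\big([\Lambda_{s-1},S]V+\Lambda_{s-1}F,\ \Lambda_{s-1}V\big).$$

By (8), (14) and (15), it follows that $|V|_{s-1}\le K^c(|V|_{s-2}+|U|_s)$. Apply (7) with $\lambda=2K^c$ and absorb $\frac12|V|_{s-1}$ into the left side. This gives

$$|\partial_tU|_{s-1}\lesssim|U|_s.\tag{16}$$

Since $\partial_th=\epsilon\partial_t\zeta$, we also get $\|\partial_th\|_{L^\infty}+\|\partial_tS\|_{L^\infty}\lesssim M$.

*Step 3: the energy.* Testing the equation against $\Lambda_s^2U$ gives

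$$(\mathcal L_U\Lambda_sU,\Lambda_sU)=-\Big([\Lambda_s,S]\partial_tU+\sum_\ell[\Lambda_s,A_\ell]\partial_\ell U+\Lambda_sR,\ \Lambda_sU\Big).$$

By (8) and (14)–(16), the right side is $\lesssim M|U|_s^2$. Also $\|\partial_tS+\sum_\ell\partial_\ell A_\ell\|_{L^\infty}\lesssim M$. By (5), there is therefore $c=c(s,d)$ such that on $I$

$$\mathcal E'\le K^cM\,\mathcal E,\qquad \|\partial_th\|_{L^\infty}\le K^cM,\qquad |U|_s+|\partial_tU|_{s-1}\le K^c|U(0)|_s .$$

Take an integer $p\ge c+4$. Then $K^cMT\le K^{-4}\le\min(1/16,\,h_\star/8)$. So (12) and $\mathcal E\le2\mathcal E(0)$ hold on $I$, and these strictly improve (13).

Since $\partial_tU$ is bounded, $U$ has a limit at the right end of $I$, and the ordinary differential equation can be continued from there. By maximality, $I=[0,T]$. ∎

## 5. The difference estimate

From now on, constants $C$ may depend on the fixed quantities $s,d,\epsilon,\beta,\mu^\star,b$ and $T$.

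**Proposition 4.** *Let $n\le n'\le\infty$ with $n$ finite. Let $U$ solve* (GN$_{n'}$) *and $\tilde U$ solve* (GN$_n$) *on $[0,T']$, where $T'\le T$. Assume that both are continuous in $H^s$, with depths bounded away from zero. Then*

$$\sup_{[0,T']}\|U-\tilde U\|^2\le C\big(\|U(0)-\tilde U(0)\|^2+n^{-s}\big).$$

*The constant depends on the solutions only through bounds on $[0,T']$ for $\|1/h\|_{L^\infty}$, $\|U\|_{H^s}$, $\|\partial_t\zeta\|_{L^\infty}$, $\|\tilde U\|_{H^s}$ and $\|\partial_t\tilde U\|_{H^{s-1}}$.*

*Proof.* The difference $W=U-\tilde U$ satisfies

$$\mathcal L_UW=E(U)-E(\tilde U)-(\mathcal L_U-\mathcal L_{\tilde U})\tilde U-(R-\tilde R).$$

The last two terms are bounded pointwise by $C|W|$. Indeed, the coefficients are polynomials in bounded quantities, $\partial_t\tilde U$ and $\nabla\tilde U$ are bounded, and the constraint gives

$$y-\tilde y=\epsilon\,(q-\tilde q)\,\nabla\cdot(u+\tilde u).$$

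Next, $W\in\mathcal G_{n'}$ is orthogonal to $E(U)$, and $J_nU-\tilde U\in\mathcal G_n$ is orthogonal to $E(\tilde U)$. Hence

$$\big(E(U)-E(\tilde U),W\big)=-\big(E(\tilde U),U-J_nU\big)\le\|E(\tilde U)\|\,n^{-s}\|U\|_{H^s}\le Cn^{-s}.$$

Now (5) gives $\frac d{dt}(SW,W)\le C(SW,W)+Cn^{-s}$. Gronwall's lemma and (4) finish the proof. ∎

## 6. Proof of the Theorem

Let $U_0=(\zeta_0,u_0,\delta\nabla\cdot u_0)$. Let $U_0^j\to U_0$ in $\mathcal G\cap H^s$, and put $U_0^\infty=U_0$. For (a) and (b), the constant sequence suffices.

**Choice of weight.** The components of all the $U_0^j$, $j\le\infty$, together with those of $(1-\Delta)^{1/2}\nabla b$, form a compact subset of $H^s$. Lemma 1, with $\gamma$ small, gives an unbounded weight such that $\sup_j|U_0^j|_s<\infty$ and

$$\beta|\nabla b|_{s+1}+\epsilon|U_0^j|_s\le2M\qquad\text{for all large }j\le\infty .$$

The operator $J_n$ does not increase $|\cdot|_s$, and $J_nU_0^j\to U_0$ in $H^s\subset L^\infty$ as $n,j\to\infty$. So there is $n_0$ such that $J_nU_0^j$ satisfies (11) whenever $n_0\le n<\infty$ and $n_0\le j\le\infty$.

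Let $U^{n,j}$ be the solution of (GN$_n$) with this initial value. By Proposition 3 it exists on $[0,T]$, its depth is at least $h_\star/2$, and

$$|U^{n,j}|_s+|\partial_tU^{n,j}|_{s-1}\le C\tag{17}$$

uniformly in $n$, $j$ and $t$. Thus Proposition 4 applies to any two of these solutions, with a uniform constant.

Since $\omega$ is unbounded, (6) has the following consequence.

> (∗) A sequence that is Cauchy in $C([0,T];L^2)$, and bounded in $|\cdot|_s$ uniformly on $[0,T]$, is Cauchy in $C([0,T];H^s)$.

**Existence.** Fix $j$. By Proposition 4, the sequence $(U^{n,j})_n$ is Cauchy in $C([0,T];L^2)$. By (17) and (∗), it converges in $C([0,T];H^s)$. The limit $U^j$ takes values in $\mathcal G$ and has initial value $U_0^j$. By Fatou's lemma, $|U^j|_s\le C$.

By (17), $\partial_tU^{n,j}\rightharpoonup\partial_tU^j$ weakly in $L^2((0,T)\times\mathbb R^d)$. Along the sequence, $S$ converges uniformly and $F$ converges in $C([0,T];L^2)$. Hence $E(U^{n,j})\rightharpoonup E(U^j)$.

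Since $P_kE(U^{n,j})=0$ for $n\ge k$, we get $P_kE(U^j)=0$ for every finite $k$. The union of the $\mathcal G_k$ is dense in $\mathcal G$, so $U^j$ solves (GN$_\infty$), which is (1).

**Uniqueness.** Let $U$ be any solution on $[0,T']$ with initial value $U_0^j$. By Sections 1 and 2, its depth is bounded away from zero, $\partial_t\zeta$ is bounded, and $U\in C^1_tL^2$. Proposition 4, with $n'=\infty$ and $\tilde U=U^{n,j}$, shows that $U^{n,j}\to U$ in $C([0,T'];L^2)$. So $U=U^j$ on $[0,T']$. This proves (a).

**Bounds.** Condition (11) for our weight implies (11) for the weight $1$, and equation (GN$_n$) does not involve the weight. So $U^{n,\infty}$ also satisfies (12) in the ordinary Sobolev norms. Letting $n\to\infty$ gives

$$\|h-h(0)\|_{L^\infty}\le h_\star/8,\qquad \|U^\infty\|_{H^s}\le K^p\|U_0\|_{H^s}.$$

This proves (b).

**Continuous dependence.** Apply Proposition 4 to $U^{n,j}$ and $U^{n,\infty}$, and let $n\to\infty$:

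$$\sup_{[0,T]}\|U^j-U^\infty\|\le C\|U_0^j-U_0\|\longrightarrow0 .$$

Since $|U^j|_s\le C$, (∗) gives $U^j\to U^\infty$ in $C([0,T];H^s)$. This proves (c). ∎

**Remark.** The bound (17) on the time derivative passes to the limit, and $\partial_tU^\infty$ is continuous in $L^2$. By (6) with $\sigma=s-1$, the solution therefore lies in $C^1([0,T];H^{s-1}\times X^{s-1})$. In the range $d=2$, $s\ge4$ of [7], every term of (1) is then a continuous function, and the equations hold pointwise.
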